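\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$K$-surfaces with free boundaries via support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
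Aleksanyan and Karakhanyan studied convex hypersurfaces of constant Gauss
curvature which span a given convex boundary lying in a hyperplane and meet a
parallel hyperplane at a given angle. We give short proofs of their existence and
regularity theorems. For zero curvature the solution is a distance function. For
small positive curvature, the support function of the level sets solves a problem
on a fixed cylinder, and we find it by the contraction principle. This yields the
solution and the smoothness of its free boundary together, using linear Schauder
theory and no regularity theory for the Monge-Amp\`ere equation.

We also show that the uniqueness asserted for zero curvature fails if the angle is
prescribed only at regular points of the free boundary, and we prove it when the
angle is prescribed at all points.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

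\subsection{Background and motivation}
A compact hypersurface of $\R^{d+1}$, $d\ge2$, with constant Gauss curvature is
called a $K$-surface. The classical boundary value problem for such surfaces fixes
the whole boundary; see \cite{HRS} for the case of two convex curves in parallel
planes. Aleksanyan and Karakhanyan \cite{AK} proposed to fix one component only,
and to let the other slide on a hyperplane which the surface must meet at a given
angle. This leads to a Bernoulli problem for the Monge-Amp\`ere equation, which
they solved for zero and for small positive curvature.

For positive curvature, the argument of \cite{AK} first produces a minimal
super-solution. It then has to show, in separate steps, that this function is
smooth, that it attains the right angle, and that its free boundary is regular.
Here we construct a smooth solution from the outset, by perturbing the ruled
surface which solves the problem for zero curvature.

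\subsection{Formal setting and main results}
The data are a bounded convex domain $\Om\subset\R^d$, constants
$h_0,\lambda_0>0$ and $K_0\ge0$, and a positive $C^\infty$ function $\psi$ on
$[0,\infty)$. The unknown is a concave function $u$ with
\begin{equation}\label{main}
\begin{cases}
\det D^2(-u)=K_0\psi(|\na u|)&\text{in }\{u>0\}\setminus\overline\Om,\\
u=h_0&\text{on }\p\Om,\\
|\na u|=\lambda_0&\text{on }\Gamma_u:=\p\{u>0\}\setminus\overline\Om .
\end{cases}
\end{equation}
When $\psi(r)=(1+r^2)^{(d+2)/2}$, the graph of $u$ has Gauss curvature $K_0$.
The surfaces in question are compact, and we extend $u$ into $\Om$ by the constant
$h_0$. Thus $G=\{u>0\}$ is a bounded convex domain containing $\overline\Om$, and
$u$ is continuous and concave on $\overline G$, equal to $h_0$ on $\overline\Om$
and to $0$ on $\Gamma_u=\p G$. The solutions in Theorems A and B are in fact
restrictions of concave functions on $\R^d$.

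\subsubsection{The free boundary condition}
An affine function $\ell$ \emph{supports} $u$ at $x$ if $\ell\ge u$ on
$\overline G$ and $\ell(x)=u(x)$. The \emph{slope} $s(x_0)$ of $u$ at
$x_0\in\Gamma_u$ is the infimum of $|\na\ell|$ over all $\ell$ supporting $u$ at
$x_0$. It equals $|\na u(x_0)|$ when $\Gamma_u$ is $C^1$ and $u$ is $C^1$ up to
$\Gamma_u$. A point of $\Gamma_u$ is \emph{regular} if $G$ has only one outer unit
normal there.

\subsubsection{Weak solutions}
For $E\subset G$, let $\omega_E(-u)$ be the set of vectors $-\na\ell$, where $\ell$
supports $u$ at some point of $E$. The following notion is that of \cite{AK}.

\begin{defn}\label{def-weak}
A function $u$ as above is a \emph{weak solution} of \eqref{main} if
\begin{itemize}
\item[(a)] $\int_{\omega_E(-u)}d\xi/\psi(|\xi|)=K_0|E|$ for all Borel sets
$E\subset G\setminus\overline\Om$;
\item[(b)] $s(x_0)=\lambda_0$ at all regular points $x_0\in\Gamma_u$.
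\end{itemize}
\end{defn}

\subsubsection{Main results}
We keep the lettering of the two theorems of \cite{AK}.

\begin{AAA}
Let $K_0=0$. Then $u_0=h_0-\lambda_0\dist(\cdot,\Om)$ is a weak solution of
\eqref{main}, and its graph is ruled. It is locally $C^{1,1}$ outside
$\overline\Om$, and $C^{1,1}$ up to $\p\Om$ if $\p\Om$ is $C^{1,1}$. Its free
boundary is $C^{1,1}$, and is strictly convex if $\Om$ is.

Every weak solution lies above $u_0$, and $u_0$ is the only weak solution with
slope $\lambda_0$ at every free boundary point. In particular, it is the only one
whose free boundary is $C^1$.
\end{AAA}

\begin{remark}
Theorem A of \cite{AK} asserts uniqueness among \emph{all} weak solutions when
$\p\Om$ is $C^{1,1}$. With Definition \ref{def-weak} this is false, even for a
ball, because (b) says nothing at corners; see Example \ref{ex-cube}. That example
also shows that the comparison principle of \cite[\S2.2]{AK} fails when only the
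free boundary claimed to be the outer one is $C^1$. We therefore prove uniqueness
in the corrected form above.
\end{remark}

\begin{BBB}
Let $\p\Om$ be $C^2$ with positive principal curvatures. There is
$K=K(h_0,\lambda_0,\Om,\psi)>0$ such that for every $K_0\in(0,K)$ problem
\eqref{main} has a weak solution $u$ which is $C^\infty$ in
$\{u>0\}\setminus\overline\Om$ and up to $\Gamma_u$. The free boundary $\Gamma_u$
is $C^\infty$ and has positive principal curvatures.
\end{BBB}

\begin{remark}
In \cite{AK} the function $\psi$ is also assumed nondecreasing, which we do not
need. The notation for the threshold there omits the fixed height $h_0$; the
Appendix shows that $K$ must depend on it. As in Theorem B of \cite{AK}, the
threshold is not explicit. A remark in \cite{AK} gives an explicit range of $K_0$
for weak solutions with no claim of free boundary regularity, and we do not
address that remark.
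\end{remark}

Sections \ref{sec-hom} and \ref{sec-ell} contain the proofs of Theorems A and B
respectively, and are independent of each other.

\smallskip
\noindent\textbf{Notation.}
We write $\Sp$ for the unit sphere of $\R^d$ and
$h_U(\theta)=\sup_{x\in U}x\cdot\theta$ for the support function of a convex set
$U$. Matrices carry the operator norm. Replacing $u(x)$ by
$h_0^{-1}u(h_0x/\lambda_0)$, $\Om$ by $(\lambda_0/h_0)\Om$, $\psi$ by
$\psi(\lambda_0\,\cdot)/\psi(\lambda_0)$ and $K_0$ by
$K_0\psi(\lambda_0)(h_0/\lambda_0^2)^d$, we assume in Sections \ref{sec-hom} and
\ref{sec-ell} that
\[
h_0=\lambda_0=\psi(1)=1 .
\]

\subsection{Related works}
The closest work is \cite{AK}, and we know of no other proof of its theorems. For
$K_0=0$ it approximates $\Om$ by polyhedra and arrives at an envelope of planes of
slope $\lambda_0$, which outside $\Om$ is our $u_0$. For $K_0>0$ it combines
Perron's method, Caffarelli's localization theorem \cite{Caf90}, a reflection
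construction called the Blaschke extension, Urbas' estimates for oblique problems
\cite{Urb}, and Pogorelov's interior estimates. We use none of these tools and no
result of \cite{AK}.

Among neighbouring problems, the exterior Bernoulli problem for the $p$-Laplacian
is solved in \cite{HS}, and distance functions solve a Bernoulli problem for the
infinity Laplacian in \cite{CrF}. The Monge-Amp\`ere equation in a fixed annulus
with mixed boundary conditions is treated in \cite{EK}, and a different class of
free boundary problems for it in \cite{CoF}.

The devices we use are known. Fixing a free boundary by taking the height as a
variable is the hodograph method of \cite{KN}. Longinetti and Salani \cite{LS}
expressed the Hessian of a function through the support function of its level
sets, and Bianchini and Salani \cite{BS} applied this to Bernoulli problems. We
rederive the one formula we need. Lemma \ref{lem-env} is a form of the familiar
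link between the homogeneous Monge-Amp\`ere equation and convex envelopes, cf.\
\cite{RT}. Lemma \ref{lem-flat} is an iteration in the manner of Campanato and
Caffarelli \cite{Caf89}, and our weighted norm is a variant of the interior norms
of Schauder theory \cite{GT}. Our contribution is to observe that these suffice
for Theorem B, even for $C^2$ boundaries, because the transformed equation has no
mixed second derivatives.

\section{The homogeneous problem}\label{sec-hom}

Throughout this section $K_0=0$. We first show why the uniqueness statement needs
care.

\begin{example}[A ball inside a cube]\label{ex-cube}
Let $\Om$ be the unit ball and $G=(-2,2)^d$. Let the graph of $u$ be the upper
boundary of the convex hull of the two bases $\overline\Om\times\{1\}$ and
$\overline G\times\{0\}$. A point of the graph over $G\setminus\overline\Om$ is
interior to a segment joining the bases, so a support plane at that point touches
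both. Hence $\omega_{G\setminus\overline\Om}(-u)$ lies in the null set
$\{\theta/(h_G(\theta)-1):\theta\in\Sp\}$, and (a) holds. At a regular point of the
face $\{x_1=2\}$, the affine functions supporting $u$ are $\sigma(2-x_1)$ with
$\sigma\ge1$, so the slope is $1$. The same holds on the other faces. Thus $u$ is a
weak solution, and it differs from the conical solution $2-|x|$.
\end{example}

The next lemma says that every weak solution is a convex hull of this kind.

\begin{lem}\label{lem-env}
Let $u$ be a weak solution. An affine function $\ell$ satisfies $\ell\ge u$ on
$\overline G$ if and only if $\ell\ge1$ on $\overline\Om$ and $\ell\ge0$ on
$\overline G$. Consequently, for every $x_0\in\Gamma_u$,
\begin{equation}\label{slope}
\frac1{s(x_0)}=\max\big\{h_G(\theta)-h_\Om(\theta):\
\theta\text{ is an outer unit normal of $G$ at }x_0\big\}.
\end{equation}
\end{lem}

\begin{proof}
The two conditions are clearly necessary. Suppose that they hold but
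$\max(u-\ell)>0$. Since $u-\ell\le0$ on $\overline\Om\cup\Gamma_u$, for every small
$\xi\in\R^d$ the function $u(x)-\ell(x)-\xi\cdot x$ attains its maximum in
$G\setminus\overline\Om$. Then $\omega_{G\setminus\overline\Om}(-u)$ contains a
ball, contrary to (a).

An affine function which is nonnegative on $G$ and vanishes at $x_0$ has the form
$\sigma(h_G(\theta)-x\cdot\theta)$, with $\sigma\ge0$ and $\theta$ an outer unit
normal at $x_0$. It is at least $1$ on $\overline\Om$ exactly when
$\sigma(h_G(\theta)-h_\Om(\theta))\ge1$. This gives \eqref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The function $u_0$ is concave, and $G_0=\{u_0>0\}$ has support function $h_\Om+1$.
Let $\pi$ be the nearest point projection onto $\overline\Om$, which is
$1$-Lipschitz. Outside $\overline\Om$ we have
\[
\na u_0(x)=-\frac{x-\pi(x)}{|x-\pi(x)|}.
\]
This is a unit vector, so (a) holds and the slope is $1$ at every point of
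$\p G_0$. It is locally Lipschitz in $x$, so $u_0$ is locally $C^{1,1}$ and its
level set $\p G_0$ is $C^{1,1}$. If $\p\Om$ is $C^{1,1}$, then $\na u_0(x)$ is the
inner normal of $\Om$ at $\pi(x)$, and is Lipschitz up to $\p\Om$. The graph is
ruled because $u_0$ is affine on each segment $[\pi(x),x]$. If $\p G_0$ contains a
segment, the outer normal $\theta$ is constant along it, and $\pi(x)=x-\theta$ maps
it onto a segment in $\p\Om$. This proves the claim on strict convexity.

Now let $u$ be any weak solution. By \eqref{slope}, $h_G(\theta)=h_{G_0}(\theta)$
whenever $\theta$ is the normal at a regular point of $\p G$. A convex body is the
intersection of its supporting half-spaces at regular points, since these points
are dense in its boundary. Hence $G\supset G_0$. By Lemma \ref{lem-env}, every
affine function above $u$ is above $u_0$, so $u\ge u_0$. If the slope of $u$ is $1$
at all points of $\p G$, then \eqref{slope} also gives $h_G\le h_\Om+1$ on $\Sp$.
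So $G=G_0$, the two solutions have the same affine majorants, and $u=u_0$.
\end{proof}

\section{The strictly elliptic case}\label{sec-ell}

Here $K_0=\e^2>0$ and $\Om$ is as in Theorem B. Put $Q=\Sp\times(0,1]$. A function
$v(\theta,t)$ on this cylinder is always extended to $v(p,t)$,
$p\in\R^d\setminus\{0\}$, by homogeneity of degree one in $p$. We write $Dv$ and
$D^2v$ for its derivatives in $p$, and evaluate them on $\Sp$ unless another point
is shown. Then $(D^2v)\theta=0$, and we set
\[
W[v]=D^2v+\theta\otimes\theta .
\]
Thus $\det W[v]$ is the determinant of $D^2v$ on $\theta^\perp$. We recall from
\cite[\S2.5]{Sch} that the support functions of convex bodies with $C^2$ boundary
and positive principal curvatures are exactly the $v\in C^2(\Sp)$ with $W[v]>0$,
and that $Dv$ is then the inverse of the Gauss map. In particular
$h_\Om\in C^2(\Sp)$ and $W[h_\Om]>0$.

From elliptic theory we quote three standard facts. In the first two, $\cL$ is a
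linear uniformly elliptic operator of second order with Lipschitz coefficients.
\begin{itemize}
\item[(E1)] If the zeroth order coefficient is nonpositive, the comparison
principle holds in bounded domains. If the domain also satisfies an exterior sphere
condition, the Dirichlet problem with continuous data and a bounded, locally
$C^{1/2}$ right-hand side has a unique solution which is continuous up to the
boundary and locally $C^{2,1/2}$ inside \cite[Theorems 3.3, 6.13]{GT}.
\item[(E2)] Such a solution of $\cL v=F$ in the unit ball satisfies
$|v|_{C^{2,1/2}(B_{1/2})}\le C(\sup|v|+|F|_{C^{1/2}(B_1)})$, with $C$ depending
only on the dimension and on the ellipticity and Lipschitz bounds. The same holds
in half-balls if $v$ vanishes on the flat part of the boundary
\cite[Corollaries 6.3, 6.7, Lemma 6.18]{GT}.
\item[(E3)] A $C^{2,1/2}$ solution of a smooth nonlinear second order equation,
elliptic at this solution, is $C^\infty$. This holds up to any smooth boundary
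portion on which it is $C^{2,1/2}$ and has constant normal derivative
\cite[\S11]{ADN}.
\end{itemize}

\subsection{Reduction to a fixed cylinder}
Our unknown is the support function $H(\cdot,t)$ of the level set $\{u\ge1-t\}$.
With $f(q)=q^{d+2}\psi(1/q)$, so that $f(1)=1$, the problem becomes
\begin{equation}\label{cyl}
\e^{-2}H_{tt}+f(H_t)\det W[H]=0\ \text{ in }Q,\qquad
H(\cdot,0)=h_\Om,\qquad H_t(\cdot,1)=1 .
\end{equation}

\begin{prop}\label{prop-red}
Let $H\in C(\overline Q)\cap C^\infty(Q)$ solve \eqref{cyl}, with $H_t>0$ and
$W[H]>0$ in $Q$. Then \eqref{main} has a weak solution with all the properties
listed in Theorem B.
\end{prop}

\begin{proof}
For $t>1$ put $H(\theta,t)=H(\theta,1)+t-1$. By \eqref{cyl}, $H_{tt}<0$ in $Q$, so
$H$ is strictly increasing and concave in $t\ge0$. Each $H(\cdot,t)$ is the support
function of a convex body $\Om_t$, and $\Om_0=\overline\Om$. For $0<t\le1$ the
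boundary of $\Om_t$ is smooth with positive curvatures, and
$X(\theta,t)=DH(\theta,t)$ is its point with outer normal $\theta$. Define
\[
w(x)=\min\{t\ge0:\ x\in\Om_t\},\qquad x\in\R^d .
\]
Concavity in $t$ means that
$(1-\sigma)\Om_t+\sigma\Om_{t'}\subset\Om_{(1-\sigma)t+\sigma t'}$ for
$0\le\sigma\le1$, so $w$ is convex. Since $H$ is continuous and strictly increasing
in $t$, we have $\{w=t\}=\p\Om_t$ for $t>0$. Hence $X$ is a bijection of $Q$ onto
$\Om_1\setminus\overline\Om$, and $w(X(\theta,t))=t$.

The differential of $X$ maps $\theta^\perp$ to itself by $D^2H$, and
$X_t\cdot\theta=H_t$ by Euler's identity. So $X$ has Jacobian $H_t\det W[H]>0$. It
is therefore a diffeomorphism, and $w$ is smooth in $\Om_1\setminus\overline\Om$ up
to $\p\Om_1$. Differentiating $w(X)=t$ gives
\[
\na w(X(\theta,t))=\frac{\theta}{H_t(\theta,t)} .
\]
The map on the right is injective because $H_{tt}<0$, and its Jacobian is
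$-H_{tt}H_t^{-d-1}$. Dividing the two Jacobians and using \eqref{cyl}, we get
\[
\det D^2w=\frac{-H_{tt}}{H_t^{d+2}\det W[H]}=\e^2\psi(1/H_t)=K_0\psi(|\na w|).
\]
Put $u=1-w$. The change of variables $\xi=\na w(x)$ gives (a), and on
$\Gamma_u=\p\Om_1$ we have $|\na u|=1/H_t(\cdot,1)=1$.
\end{proof}

\subsection{A linear estimate}
As $h_\Om$ is only $C^2$, we cannot expect to bound all second derivatives of $H$
up to $t=0$. But \eqref{cyl} does not contain the mixed derivatives $DH_t$. So it
is enough to control solutions modulo the functions $t\,\ell(y)$, where $\ell$ is
affine in local coordinates $y$ on the sphere. The next lemma does this. We write
$B_r^+=\{(y,t)\in\R^{d-1}\times\R:\ |y|^2+t^2<r^2,\ t>0\}$. In this subsection $C$
depends only on $d$ and $\Lambda\ge1$.

\begin{lem}\label{lem-flat}
Let $\cL=\p_t^2+a^{ij}(y,t)\p_{y_i}\p_{y_j}$ in $B_2^+$, where
$\Lambda^{-1}I\le a\le\Lambda I$ and $a$ is $\Lambda$-Lipschitz. Suppose that
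$\zeta\in C(\overline{B_2^+})\cap C^2(B_2^+)$ vanishes on $\{t=0\}$, and that
$|\zeta|\le N$ and $|\cL\zeta|\le N$. Then for each $r\in(0,2]$ there is an affine
function $\ell$ with
\[
|\zeta-t\,\ell(y)|\le CNr^2\quad\text{in }B_r^+ .
\]
\end{lem}

\begin{proof}
Put $\eta(r)=r^{-2}\min_\ell\sup_{B_r^+}|\zeta-t\ell|$. Fix $r$ and a minimizing
$\ell$, and use (E1) to solve $\cL v=0$ in $B_r^+$ with $v=\zeta-t\ell$ on
$\p B_r^+$. Since $\cL(t\ell)=0$ and $\cL(r^2-t^2)=-2$, comparison gives
\[
|v|\le r^2\eta(r),\qquad|\zeta-t\ell-v|\le Nr^2 .
\]
By (E2), $v$ is $C^{2,1/2}$ up to $\{t=0\}$ in $B_{r/2}^+$. On $\{t=0\}$ we have
$v=0$, hence $D_y^2v=0$, and then $v_{tt}=0$ by the equation. So the second order
Taylor polynomial of $v$ at the origin has the form $t\,\ell'(y)$ with $\ell'$
affine. For $\mu\le1/2$, the rescaled estimate (E2) yields
$|v-t\ell'|\le C\mu^{5/2}r^2\eta(r)$ in $B_{\mu r}^+$. Therefore
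\[
\eta(\mu r)\le C\mu^{1/2}\eta(r)+\mu^{-2}N .
\]
Fix $\mu$ with $C\mu^{1/2}\le1/2$. Taking $\ell=0$ shows that $\eta\le\mu^{-2}N$ on
$[2\mu,2]$, and by induction $\eta\le2\mu^{-2}N$ on $(0,2]$.
\end{proof}

Equation \eqref{cyl} degenerates as $\e\to0$, and we compensate by stretching the
sphere. For $z=(\theta,t)$ and $z'=(\theta',t')$, and for scalar or matrix valued
$g$ on $Q$, set
\[
\rho(z,z')=\frac{|\theta-\theta'|}{\e}+|t-t'|,\qquad
\|g\|=\sup_Q|g|+\sup_{z\ne z'}\ \min(t,t')^{1/2}\,
\frac{|g(z)-g(z')|}{\rho(z,z')^{1/2}} .
\]
The scalar functions with $\|g\|<\infty$ form a Banach space $Y$, and
$\|gg'\|\le\|g\|\,\|g'\|$. If $g$ is bounded and $\rho$-Lipschitz, then $\|g\|$ is
controlled by these two bounds, independently of $\e$.

\begin{prop}\label{prop-lin}
Let $A$ be a field of symmetric $d\times d$ matrices on $\overline Q$ with
$\Lambda^{-1}I\le A\le\Lambda I$ and $|A(z)-A(z')|\le\Lambda\rho(z,z')$, and let
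$\e^2\le1/(2d\Lambda)$. For $g\in Y$ and $b\in C^2(\Sp)$, the problem
\begin{equation}\label{lin}
L\phi:=\e^{-2}\phi_{tt}+\tr(A\,D^2\phi)=g\ \text{ in }Q,\qquad
\phi(\cdot,0)=b,\qquad\phi_t(\cdot,1)=0
\end{equation}
has a unique solution $\phi\in C(\overline Q)\cap C^{2,1/2}_{\rm loc}(Q)$, and
\begin{equation}\label{est}
\|D^2\phi\|+\e^{-2}\|\phi_t\|\le CN,\qquad N:=\|g\|+\sup_{\Sp}|D^2b| .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Existence and a uniform bound.}
Extend $A$ and $g$ evenly across $t=1$, and regard $\Sp\times(0,2)$ as a spherical
shell in $\R^d$. The function $\beta=1+t(2-t)$ has values in $[1,2]$, and
$D^2\beta=\beta(I-\theta\otimes\theta)$ on $\Sp$, so
\[
L\beta\le-2\e^{-2}+2d\Lambda\le-\e^{-2}.
\]
Hence (E1) applies to the operator $v\mapsto L(\beta v)$. So $L$ obeys the
comparison principle, and there is a unique solution of $L\phi=g$ in the shell with
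$\phi=b$ at $t=0$ and $t=2$. By uniqueness it is even about $t=1$, so it solves
\eqref{lin}. Conversely, every solution of \eqref{lin} reflects to a solution in
the shell. Since $|L(\phi-b)|\le CN$, comparison with $\pm CN\e^2\beta$ gives
\begin{equation}\label{sup}
|\phi-b|\le CN\e^2 .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Flat coordinates.}
Fix $\theta_0\in\Sp$. For $y\in\theta_0^\perp$ with $|y|\le2$, and a function $v$
on the shell, put
\[
p=\theta_0+\e y,\qquad\theta=p/|p|,\qquad\hat v(y,t)=\e^{-2}v(p,t).
\]
Here $1\le|p|\le2$, and $|\theta-\theta'|/\e$ is comparable to $|y-y'|$. The
Hessian $D_y^2\hat v$ is the restriction to $\theta_0^\perp$ of the form
$D^2v(p,t)$, which annihilates $p$. Let $P\xi=\xi-(\xi\cdot\theta_0)p$ be the
projection onto $\theta_0^\perp$ along $p$. By homogeneity,
\begin{equation}\label{chart}
D^2v(\theta,t)=|p|\,P^T(D_y^2\hat v)P,\qquad
\e^{-2}v_{tt}(\theta,t)=|p|^{-1}\hat v_{tt} .
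\end{equation}
Consequently $|p|\,Lv(\theta,t)=\cL\hat v(y,t)$, where $\cL$ is the operator of
Lemma \ref{lem-flat} with $a=|p|^2PAP^T$. This matrix satisfies the hypotheses of
that lemma, with a constant depending only on $d$ and $\Lambda$.

\smallskip
\textbf{Step 3.} \emph{The estimate.}
Fix $t_0\in(0,1]$. By \eqref{sup}, Lemma \ref{lem-flat} applies to
$\zeta=\hat\phi-\hat b$, with $CN$ in place of $N$. Take $r=2t_0$. Since
$|D_y^2\hat b|\le N$, the function $\hat b$ differs from its tangent function
$\ell_0$ at $y=0$ by at most $CNt_0^2$ in $B_{2t_0}^+$. Thus
\[
\Psi=\hat\phi-\ell_0(y)-t\,\ell(y)\qquad\text{satisfies}\qquad
|\Psi|\le CNt_0^2\ \text{ in }B_{2t_0}^+ .
\]
Moreover $D_y^2\Psi=D_y^2\hat\phi$ and $\Psi_{tt}=\hat\phi_{tt}$, so
$\cL\Psi=|p|\,g(\theta,t)$. In the ball of radius $t_0/2$ about $(0,t_0)$, this
right-hand side is bounded by $CN$ and has $C^{1/2}$ seminorm at most
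$CNt_0^{-1/2}$. By the rescaled interior estimate (E2), $D_y^2\hat\phi$ and
$\hat\phi_{tt}$ obey bounds of the same form in the concentric ball of radius
$t_0/4$. The point $(\theta_0,t_0)$ was arbitrary, so \eqref{chart} gives
\[
\|D^2\phi\|+\e^{-2}\|\phi_{tt}\|\le CN .
\]
Indeed, for a small $c>0$, two points with $\rho(z,z')\le c\min(t,t')$ lie in one
such ball, and for all other pairs the supremum bound suffices. Finally,
$\phi_t(\theta,t)=-\int_t^1\phi_{tt}(\theta,\tau)\,d\tau$ and $\tau^{-1/2}$ is
integrable, so $\|\phi_t\|\le C\|\phi_{tt}\|$.
\end{proof}

\subsection{Construction of the solution}

\begin{prop}\label{prop-fix}
For all sufficiently small $\e>0$, problem \eqref{cyl} has a solution
$H\in C(\overline Q)\cap C^{2,1/2}_{\rm loc}(Q)$ with $H_t>0$ and $W[H]>0$.
\end{prop}

\begin{proof}
Fix $m$ with $2m^{-1}I\le W[h_\Om]\le(m-2)I$. Below, $C$ depends only on $d$, $m$
and $\psi$. Let $\delta\le1/m$ be a small positive number, to be fixed in terms of
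these constants, and choose $k\in C^\infty(\Sp)$ with $|D^2(h_\Om-k)|\le\delta$.
Let $C_k\ge1$ denote a large constant which may depend also on $k$, but not on
$\e$. We assume that
\begin{equation}\label{small}
C_k\,\e\le\delta .
\end{equation}
Put
\[
M=W[k+t]=W[k]+t(I-\theta\otimes\theta),\qquad A=(\det M)M^{-1}.
\]
Then $m^{-1}I\le M\le mI$, and $|M(z)-M(z')|\le\rho(z,z')$ by \eqref{small}. Hence
$\|M\|\le C$, and for small $\delta$ Proposition \ref{prop-lin} applies with
$\Lambda=\Lambda(d,m)$.

We look for $H=k+t+\phi$. Then \eqref{cyl} reads
\begin{equation}\label{pert}
L\phi+\det M=R(\phi),\qquad\phi(\cdot,0)=h_\Om-k,\qquad\phi_t(\cdot,1)=0,
\end{equation}
where
\[
R(\phi)=\big[\det M+\tr(A\,D^2\phi)-\det(M+D^2\phi)\big]
+\big[1-f(1+\phi_t)\big]\det(M+D^2\phi).
\]
For $g\in Y$ with $\|g\|\le\delta$, let $\phi^g$ solve $L\phi^g+\det M=g$ with the
boundary conditions of \eqref{pert}. We show that $g\mapsto R(\phi^g)$ is a
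contraction of this closed ball of $Y$.

Let $\chi$ be the smooth function on $\overline Q$ with $\chi_{tt}=-\det M$ and
$\chi(\cdot,0)=\chi_t(\cdot,1)=0$. Then $\phi^g-\e^2\chi$ has the same boundary
data as $\phi^g$, and
\[
L(\phi^g-\e^2\chi)=g-\e^2\tr(A\,D^2\chi).
\]
So \eqref{est} gives $\|D^2\phi^g\|\le C\delta+C_k\e^2$. Applied to $\phi^g$
itself, it gives $\|\phi^g_t\|\le C\e^2$. We also apply it to $\phi^g-\phi^{g'}$,
for a second element $g'$ of the ball. In view of \eqref{small}, we obtain
\begin{equation}\label{bounds}
\begin{aligned}
\|D^2\phi^g\|&\le C\delta,\qquad&\|D^2\phi^g-D^2\phi^{g'}\|&\le C\|g-g'\|,\\
\|\phi^g_t\|&\le C\delta^2,\qquad&\|\phi^g_t-\phi^{g'}_t\|&\le C\delta^2\|g-g'\|.
\end{aligned}
\end{equation}
The first bracket in $R$ is a polynomial in the entries of $M$ and $D^2\phi$, and
each of its monomials has degree at least two in $D^2\phi$. For the second bracket
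we use $f(1)=1$ and
\[
\|f(1+q)-f(1+q')\|\le C\|q-q'\|\qquad\text{if }\|q\|,\|q'\|\le1/2 .
\]
This holds because the difference is
$(q-q')\int_0^1f'(1+q'+\tau(q-q'))\,d\tau$, and the integral has norm at most $C$.
Since the norm is submultiplicative, \eqref{bounds} yields
\[
\|R(\phi^g)\|\le C\delta^2,\qquad
\|R(\phi^g)-R(\phi^{g'})\|\le C\delta\,\|g-g'\| .
\]
Now fix $\delta$ with $C\delta\le1/(2m)$ for all the constants $C$ above. Then fix
$k$, and let $\e$ be any number satisfying \eqref{small}. The contraction principle
gives $g$ with $g=R(\phi^g)$, so $\phi^g$ solves \eqref{pert}. By \eqref{bounds},
$H_t=1+\phi^g_t>0$ and $W[H]=M+D^2\phi^g\ge(2m)^{-1}I$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $H$ be given by Proposition \ref{prop-fix}. Since $H_t>0$ and $W[H]>0$,
equation \eqref{cyl} is smooth and elliptic at $H$, and $H_t=1$ on $\{t=1\}$. By
(E3), $H$ is $C^\infty$ in $Q$, including $\{t=1\}$. Proposition \ref{prop-red} now
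gives the required solution.
\end{proof}

\appendix

\section{The smallness condition is necessary}

We return to general $h_0$ and $\lambda_0$. Let $u$ be a weak solution whose free
boundary is $C^1$. By (b),
\begin{equation}\label{cone}
u(x)\le\lambda_0|x-x_0|\qquad\text{for all }x\in G,\ x_0\in\Gamma_u .
\end{equation}
Taking $x\in\p\Om$ shows that $\dist(\Om,\Gamma_u)\ge h_0/\lambda_0$, so
$G\setminus\overline\Om$ contains an open ball of diameter $h_0/\lambda_0$. Next,
let $\ell$ support $u$ at $x\in G$, with $\xi=-\na\ell\ne0$, and let $x_0$ be the
point where the ray from $x$ in the direction $\xi$ meets $\Gamma_u$. Then
$u(x)=\ell(x_0)+|\xi|\,|x-x_0|\ge|\xi|\,|x-x_0|$, so $|\xi|\le\lambda_0$ by
\eqref{cone}. Condition (a) now gives
\[
K_0\,|B_1|\Big(\frac{h_0}{2\lambda_0}\Big)^d
\le\int_{|\xi|\le\lambda_0}\frac{d\xi}{\psi(|\xi|)},
\]
where $B_1$ is the unit ball of $\R^d$. Thus Theorem B fails for large $K_0$, as
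was seen in \cite{AK} on radial examples, and its threshold must tend to zero as
$h_0\to\infty$.

\end{document}
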